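\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\Le}{\mathsf{Le}}
\newcommand{\Ge}{\mathsf{Ge}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\sq}{\operatorname{sq}}

\begin{document}
\title{Safety Verification at Road Intersections:\\ Arbitrary Accuracy and the Hardness of Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how accurately one can decide whether vehicles with second-order dynamics are able to cross an intersection with several conflict areas without colliding. Ahn and Del Vecchio bracket the answer between two Mixed Integer Linear Programming (MILP) problems, whose errors are fixed by the dynamics and the geometry. We reduce the error to any $\eps>0$. For nonlinear dynamics, a single MILP problem gives both bounds. Besides the variables that order the vehicles, it has $O(N\log(1/\eps))$ binary variables, where $N$ counts the crossings of an area by a vehicle. For analytic dynamics that do not depend on position, its whole size is polylogarithmic in $1/\eps$. We prove that the number of binary variables is optimal up to a constant factor. We then determine the complexity of the case $\eps=0$. Exact verification is complete for the existential theory of the reals, $\ER$, even for identical double integrators that cross at most two areas each in a known order. Hence no exact MILP formulation can be built in polynomial time unless $\mathrm{NP}=\ER$. Finally, we give a safe and non-blocking supervisor whose conservatism is arbitrarily small.
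\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{supervisor} at a road intersection leaves the drivers in control while their inputs are harmless, and replaces these inputs when a collision would otherwise become unavoidable. Since safety cannot be traded away, any error in detecting this moment is paid for with needless overrides. This paper determines how small the error can be made, and at what cost.

The underlying question, called safety verification, is whether some future inputs keep vehicles on fixed paths from ever meeting in a conflict area. Our starting point is the work of Ahn and Del Vecchio \cite{AD}, who treat several conflict areas and nonlinear second-order dynamics with two MILP problems. When the two problems disagree, Theorems~4 and~5 of \cite{AD} state that shrunk conflict areas can be crossed safely and inflated ones cannot. The margins are determined by the data and can be large. In the twenty-vehicle example of \cite{AD}, all areas have length $5$. The first area on each path is inflated to a length above $16$ and shrunk to length $0.5$, and all later areas are shrunk to the empty set.

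We replace these margins by an arbitrarily small one. Let $N$ be the number of pairs of a vehicle and an area on its path. We obtain bounds of accuracy $O(\eps)$ from one MILP problem with $2N\log_2(1/\eps)+O(N)$ binary variables besides the usual ordering variables (Theorems~\ref{th:general} and~\ref{th:bounds}). For a class of dynamics that contains the simulation model of \cite{AD}, the vehicles can be described with $O(N\log^2(1/\eps))$ variables and constraints in total (Theorem~\ref{th:compact}). The constants depend on the dynamics and the paths.

One would like to go further, by using ordering variables only or by reaching $\eps=0$. We prove that both hopes fail for the double integrator. A formulation of the feasible schedules with accuracy $\eps$ may need $\frac N4\log_2(1/\eps)-O(N)$ integer variables (Theorem~\ref{th:integers}). Even when the crossing order is known, exact verification is $\ER$-complete (Theorem~\ref{th:ER}), and verification within a fixed constant error is NP-hard (Theorem~\ref{th:gap}). Here $\ER$ is the class of problems that reduce in polynomial time to the real solvability of a Boolean combination of integer polynomial inequalities. It lies between NP and PSPACE \cite{Canny}, and it is believed to be larger than NP.

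Scheduling gives exact solutions when there is one conflict area \cite{CD12,CD15} or when the dynamics are of first order \cite{AD16}. For second-order dynamics, Peng and Akella \cite{PA} use the speeds at the ends of path segments as variables of a nonlinear program, which they bound by two MILP problems. We also work with these speeds. Ahn and Colombo \cite{AC} obtain a mixed-integer problem from an abstraction, control its error by an approximate simulation relation, and include rear-end collisions. Altch\'e et al.\ \cite{Altche} discretize time for double integrators, with binary variables at every time step. Other approaches grid the joint state space \cite{Dallal}, sample inputs with a probabilistic guarantee on restrictiveness \cite{Park}, or solve a nonconvex program for a fixed order \cite{Hult}. Discretization is thus a familiar way to gain accuracy. To our knowledge, neither a formulation of polylogarithmic size nor a matching bound on the number of integer variables was known for this problem.

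NP-hardness is known for several problems of coordination along fixed paths \cite{CD12,DM,AGHU}, where the difficulty lies in choosing who goes first. In our instances there is no such choice, and the difficulty comes from the acceleration limits. We borrow several tools. These are the logarithmic encoding of disjunctions \cite{VN}, logarithmic-size approximations of polynomial constraints (see \cite{BHH}), and the midpoint argument of Lubin, Vielma, and Zadik \cite{LVZ}. The idea of obtaining $\ER$-hardness from one convex and one concave constraint, at a doubly exponentially small scale, is due to Miltzow and Schmiermann \cite{MS}. Their theorem requires exact addition, which our vehicles do not provide, so we give a direct reduction.

Sections~\ref{sec:system} and~\ref{sec:problem} describe the model and the problem, and Section~\ref{sec:scheduling} restates the problem in terms of schedules. Section~\ref{sec:approx} contains the approximate solutions and Section~\ref{sec:limits} the lower bounds. The supervisor is given in Section~\ref{sec:control}, and Section~\ref{sec:conclusions} concludes.

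\section{System Definition}\label{sec:system}

\subsection{Intersection Model}
We use the model of \cite{AD}. There are $n$ vehicles, each on its own fixed path, and $m$ conflict areas. If area $i$ lies on the path of vehicle $j$, it occupies a nonempty bounded interval $(\alpha_{ij},\beta_{ij})$ of that path. Rear-end collisions are not modeled.

\subsection{Vehicle Dynamical Model}
The position $x_j$ of vehicle $j$ obeys
\begin{equation}\label{eq:model}
\ddot x_j=f_j(x_j,\dot x_j,u_j),\qquad u_j\in[u_j^-,u_j^+],
\end{equation}
with a measurable input. The speed is confined to $V_j=[v_j^-,v_j^+]$, where $0<v_j^-<v_j^+$. At an endpoint of $V_j$, the acceleration is set to zero whenever $f_j$ points outward. We call $u_j^+$ full throttle and $u_j^-$ full braking, and we put $\bar v=\max_j v_j^+$. The index $j$ is dropped when only one vehicle is involved. The \emph{double integrator} is the case $f=u\in[-B,A]$ with $A,B>0$.

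\begin{assumption}\label{as:f}
Each $f_j$ is continuous and nondecreasing in the input. On bounded sets of positions, it is Lipschitz in the speed, uniformly in the other arguments.
\end{assumption}

Because speeds are positive, the speed and the input can be written as functions of the position $y$. We call the resulting function $v(y)$ a \emph{profile}. It solves $v'=g(y,v,u)$ with saturation, where $g=f/v$, and its travel time is $\int dy/v$. Write $g^\pm=g(\cdot,\cdot,u^\pm)$. The profiles are exactly the Lipschitz functions with values in $V$ such that, almost everywhere,
\begin{equation}\label{eq:profile}
\begin{aligned}
v'&\le g^+(y,v)&&\text{where } v>v^-,\\
v'&\ge g^-(y,v)&&\text{where } v<v^+.
\end{aligned}
\end{equation}
These conditions are preserved by pointwise maxima, pointwise minima, and uniform limits. In particular, the profiles on a compact segment form a compact set.

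Let $v,\tilde v$ be profiles with inputs $u,\tilde u$. Almost everywhere on $\{v>\tilde v\}$, saturation can only lower $v'$ and raise $\tilde v'$, so
$(v-\tilde v)'\le g(y,v,u)-g(y,\tilde v,\tilde u)$.
By Gronwall's inequality, a profile is nondecreasing and continuous in its initial speed and in its input (in the $L^1$ sense). Moreover, if $u=\tilde u$ and $\Lambda$ is a Lipschitz constant of $g$ in the speed, then for $y\le y'$,
\begin{equation}\label{eq:gronwall}
|v(y')-\tilde v(y')|\le e^{\Lambda(y'-y)}|v(y)-\tilde v(y)|.
\end{equation}

\section{Problem Statement}\label{sec:problem}
For $\rho\in\mathbb R$, let $\mathcal B_\rho$ be the set of positions $\mathbf x=(x_1,\dots,x_n)$ such that, for some area $i$ and some $j\ne j'$,
\[
x_j\in(\alpha_{ij}-\rho,\beta_{ij}+\rho),\quad x_{j'}\in(\alpha_{ij'}-\rho,\beta_{ij'}+\rho).
\]
The \emph{bad set} is $\mathcal B=\mathcal B_0$. It is inflated for $\rho>0$ and shrunk for $\rho<0$. An input \emph{avoids} a set if $\mathbf x(t)$ is outside that set for all $t\ge0$, and it is \emph{safe} if it avoids $\mathcal B$.

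\begin{problem}[safety verification]\label{pr:verify}
Decide whether a safe input exists from a given state $(\mathbf x(0),\dot{\mathbf x}(0))$.
\end{problem}

\section{Scheduling: Equivalent Problem to Problem~\ref{pr:verify}}\label{sec:scheduling}
Let $t_j(y)$ be the time at which vehicle $j$ reaches $y$, with $t_j(y)=0$ for $y\le x_j(0)$. An \emph{operation} is a pair $(i,j)$ such that area $i$ is on the path of vehicle $j$ and $x_j(0)<\beta_{ij}$. Its entry and exit times are $T_{ij}=t_j(\alpha_{ij})$ and $P_{ij}=t_j(\beta_{ij})$. Let $N$ be the number of operations, and let $\mathcal D$ be the set of pairs $\{(i,j),(i,j')\}$ of distinct operations on the same area. We assume $\mathcal D\neq\emptyset$, since otherwise every input is safe.

For a vehicle $j$, let $y_1<\dots<y_K$ be the endpoints of its areas that lie ahead of $y_0=x_j(0)$. Its \emph{schedule} is the vector $(t_1,\dots,t_K)$ with $t_\ell=t_j(y_\ell)$, and we put $t_0=0$. The schedules that the vehicle can realize form a compact set $\mathcal T_j$. The \emph{overlap} of a joint schedule $\mathbf t$ is
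\[
S(\mathbf t)=\max_{\mathcal D}\ \min\{P_{ij}-T_{ij'},\ P_{ij'}-T_{ij}\}.
\]
We use this cost in place of the lateness of \cite{AD}, because it also measures the margin of a safe schedule.

\begin{problem}[scheduling]\label{pr:schedule}
Decide whether $s^*\le0$, where $s^*=\min\{S(\mathbf t):\mathbf t\in\mathcal T_1\times\dots\times\mathcal T_n\}$.
\end{problem}

\begin{lemma}\label{le:overlap}
Let $\rho\ge0$. An input that avoids $\mathcal B_\rho$ has overlap at most $-2\rho/\bar v$. An input with overlap at most $\rho/\bar v$ avoids $\mathcal B_{-\rho}$. In particular, Problems~\ref{pr:verify} and~\ref{pr:schedule} are equivalent.
\end{lemma}
\begin{proof}
Consider a pair in $\mathcal D$. If $\mathcal B_\rho$ is avoided, the two vehicles occupy the inflated area during disjoint nonempty time intervals, say $0<t_j(\beta_{ij}+\rho)\le t_{j'}(\alpha_{ij'}-\rho)$. Covering a distance $\rho$ takes time at least $\rho/\bar v$, so $P_{ij}+\rho/\bar v\le T_{ij'}-\rho/\bar v$.

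For the second claim, suppose $P_{ij}\le T_{ij'}+\rho/\bar v$. Before time $T_{ij'}$, vehicle $j'$ is outside the area. From that time on, $x_j\ge\beta_{ij}-\rho$.
\end{proof}

\section{Approximate Solutions to Problem~\ref{pr:schedule}}\label{sec:approx}
The only nonlinear objects in Problem~\ref{pr:schedule} are the sets $\mathcal T_j$. We approximate each of them separately.

\begin{definition}
An \emph{$\eps$-model} of a compact set $\mathcal T\subset\mathbb R^K$ is a finite system of linear constraints in $\mathbf t\in\mathbb R^K$ and in auxiliary real and integer variables, whose solution set has a projection $\widehat{\mathcal T}$ onto $\mathbf t$ satisfying
\[
\mathcal T\subseteq\widehat{\mathcal T}\subseteq\mathcal T+[-\eps,\eps]^K .
\]
\end{definition}

As in \cite{AD}, coefficients obtained by integrating \eqref{eq:model} are treated as exact numbers.

\subsection{General dynamics}
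\begin{lemma}\label{le:interval}
Let $I,I'\subseteq V$ be closed intervals. Let $\mathcal P$ be the set of profiles on $[y,y']$ with $v(y)\in I$ and $v(y')\in I'$. If $\mathcal P\neq\emptyset$, its travel times form a closed interval. The endpoints are attained by inputs that switch at most once between $u^-$ and $u^+$.
\end{lemma}
\begin{proof}
We define a continuous nondecreasing family of profiles $w_\omega$. Its first members use full braking, from an initial speed that rises from $v^-$ to $\max I$. The remaining members start at speed $\max I$ and switch from full throttle to full braking at a point that moves from $y$ to $y'$. The first member lies below every profile. Hence there is a last member $\overline w$ with final speed at most $\max I'$.

Suppose that $v\in\mathcal P$ and $v(z)>\overline w(z)$ for some $z$. The member that switches at $z$ has speed at least $v(z)$ there. By continuity, some member $w$ that brakes on $[z,y']$ has $w(z)=v(z)$. Then $w(y')\le v(y')\le\max I'$, although $w$ comes after $\overline w$. This contradiction shows that $\overline w$ lies above all of $\mathcal P$. Its end speeds are therefore in $I$ and $I'$, so it is the greatest element of $\mathcal P$. By symmetry, $\mathcal P$ has a least element $\underline w$.

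As $w_\omega$ runs from the first member to $\overline w$, the profile $\max(\underline w,w_\omega)$ moves continuously within $\mathcal P$ from $\underline w$ to $\overline w$. Its travel time takes every intermediate value.
\end{proof}

The two endpoints can be found by bisection on one parameter.

\begin{theorem}\label{th:general}
Under Assumption~\ref{as:f}, let $L=y_K-y_1$ and
\[
\nu=\left\lceil\log_2\Bigl(1+\frac{KLe^{\Lambda L}(v^+-v^-)}{(v^-)^2\,\eps}\Bigr)\right\rceil .
\]
Then $\mathcal T_j$ has an $\eps$-model with $K\nu$ binary variables, at most $K4^\nu$ nonnegative real auxiliary variables, and $O(K(\nu+1))$ further constraints.
\end{theorem}
\begin{proof}
Split $V$ into $2^\nu$ closed cells $I_c$ of width $h=(v^+-v^-)2^{-\nu}$, labeled by $c\in\{0,1\}^\nu$. Let $[\underline\Delta^\ell_{cc'},\overline\Delta^\ell_{cc'}]$ be the interval of Lemma~\ref{le:interval} for the segment $[y_{\ell-1},y_\ell]$ and the cells $I_c,I_{c'}$. Omit the pairs with no profile. For $\ell=1$, use the single initial cell $\{\dot x(0)\}$.

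Introduce variables $\mathbf z_\ell\in\{0,1\}^\nu$ and $\lambda^\ell_{cc'}\ge0$. For $\ell=1,\dots,K$, impose the following constraints, where the sums run over $(c,c')$:
\begin{gather*}
\textstyle\sum\lambda^\ell_{cc'}=1,\qquad \sum\lambda^\ell_{cc'}\,c'=\mathbf z_\ell,\\
\textstyle\sum\lambda^\ell_{cc'}\,c=\mathbf z_{\ell-1}\quad\text{if }\ell\ge2,\\
\textstyle\sum\lambda^\ell_{cc'}\underline\Delta^\ell_{cc'}\le t_\ell-t_{\ell-1}\le\sum\lambda^\ell_{cc'}\overline\Delta^\ell_{cc'}.
\end{gather*}
Every realizable schedule satisfies them, with $\mathbf z_\ell$ the label of a cell containing $v(y_\ell)$.

Conversely, take a solution. A vertex of the cube is not a convex combination of other vertices, so each $\lambda^\ell$ is concentrated on one pair of cells, and consecutive pairs share a cell. By Lemma~\ref{le:interval}, segment $\ell$ has a profile between these cells with travel time exactly $t_\ell-t_{\ell-1}$. Together these profiles form a function $\tilde v$ that starts at $\dot x(0)$ and jumps by at most $h$ at each of $y_1,\dots,y_{K-1}$.

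Apply their inputs, as functions of position, to the vehicle. The resulting profile $v$ equals $\tilde v$ on the first segment. By \eqref{eq:gronwall}, $|v-\tilde v|\le Khe^{\Lambda L}$ on the others. Each passing time therefore differs from $t_\ell$ by at most $LKhe^{\Lambda L}/(v^-)^2\le\eps$.
\end{proof}

Only the coefficients of the first segment depend on the state. The others can be tabulated in advance.

\subsection{Position-independent dynamics}
The model above has a number of real variables polynomial in $1/\eps$. We can reduce it to a polylogarithmic number when $f$ does not depend on position and $f^\pm(v)=f(v,u^\pm)$ satisfy
\begin{equation}\label{eq:hold}
f^-(v)<0<f^+(v)\quad\text{for all }v\in V .
\end{equation}
The vehicle can then hold any speed. A \emph{ramp} from speed $a$ to speed $b$ uses full throttle if $b\ge a$ and full braking otherwise. With the corresponding sign, its duration and length are
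\[
E(a,b)=\int_a^b\frac{dv}{f^\pm(v)},\qquad X(a,b)=\int_a^b\frac{v\,dv}{f^\pm(v)} .
\]

\begin{lemma}\label{le:ramp}
In this setting, $\mathbf t\in\mathcal T_j$ if and only if there are $a_\ell,\theta_\ell\in V$ and $c_\ell\ge0$ such that, with $a_0=\dot x(0)$ and for $\ell=1,\dots,K$,
\begin{equation}\label{eq:ramp}
\begin{aligned}
t_\ell-t_{\ell-1}&=E(a_{\ell-1},\theta_\ell)+c_\ell+E(\theta_\ell,a_\ell),\\
y_\ell-y_{\ell-1}&=X(a_{\ell-1},\theta_\ell)+\theta_\ell c_\ell+X(\theta_\ell,a_\ell).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The equations describe a motion that, on each segment, ramps to $\theta_\ell$, holds this speed for time $c_\ell$, and ramps to $a_\ell$. This proves sufficiency.

Now take any profile $v$ on one segment, with end speeds $a$ and $b$. For $\theta\in[\min v,\max v]$, the profile visits the speeds $a,\theta,b$ in this order. Ramps change speed in the least distance, so a ramp, a hold at $\theta$, and a ramp to $b$ can be fitted to the segment. This new profile lies below $v$ for $\theta=\min v$ and above $v$ for $\theta=\max v$. Its travel time is continuous in $\theta$, so it equals that of $v$ for some $\theta$.
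\end{proof}

\begin{theorem}\label{th:compact}
Suppose that $f$ does not depend on position, and that $f^\pm$ are real analytic on $V$ and satisfy \eqref{eq:hold}. For $\eps\le1/2$, the set $\mathcal T_j$ has an $\eps$-model with $O(K\nu)$ binary variables and $O(K\nu^2)$ real variables and constraints, where $\nu=O(\log(K/\eps))$. For the double integrator, the whole size is $O(K\nu)$. The constants depend only on the dynamics and on $y_K-y_0$.
\end{theorem}
\begin{proof}
Let $h=(v^+-v^-)2^{-\nu}$. For $\ell\geq 1$, restrict $a_\ell$ and $\theta_\ell$ to the grid $v^-+h\{0,\dots,2^\nu-1\}$, using $\nu$ binary digits for each. Require $0\le c_\ell\le(y_\ell-y_{\ell-1})/v^-$. One further binary variable per ramp selects its direction.

The functions $E$ and $X$ are differences of values of the four primitives of $1/f^\pm$ and $v/f^\pm$. These primitives are analytic on the closed interval $V$. By Bernstein's theorem \cite[Ch.~8]{Tref}, they can be replaced by polynomials of degree $O(\nu)$ with error at most $h$. For the double integrator they already have degree at most two. After this replacement, require the equations \eqref{eq:ramp} to hold within $Ch$, for a large constant $C$.

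The product of a binary variable and a bounded real variable is described exactly by four linear inequalities. Multiplication by a grid speed therefore costs $O(\nu)$ real variables and constraints, and no new binary variables. Evaluating the polynomials by Horner's rule gives the stated sizes.

Since $E$ and $X$ are Lipschitz, rounding the speeds in a solution of \eqref{eq:ramp} gives a solution of the model. Conversely, the ramps and holds of a solution of the model can be concatenated into an actual motion, which then holds its last speed. The $\ell$th triple ends at a time within $O(Kh)$ of $t_\ell$ and at a position within $O(Kh)$ of $y_\ell$. The motion thus passes $y_\ell$ within $O(Kh)$ of $t_\ell$. It suffices to take $\nu=\log_2(K/\eps)+O(1)$.
\end{proof}

This applies to the model $\ddot x=au+b\dot x^2$ with the parameters used in \cite{AD}.

\subsection{Approximation bounds}
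\begin{problem}[MILP problem]\label{pr:milp}
Minimize $s$ subject to an $\eps$-model of each $\mathcal T_j$ and, for each pair in $\mathcal D$,
\begin{align*}
P_{ij}&\le T_{ij'}+s+M(1-k_{ijj'}),\\
P_{ij'}&\le T_{ij}+s+Mk_{ijj'},\qquad k_{ijj'}\in\{0,1\},
\end{align*}
where $M$ is a large constant. Denote the optimal cost by $s_L$, and put $s_U=s_L+2\eps$.
\end{problem}

\begin{theorem}\label{th:bounds}
We have $s_L\le s^*\le s_U$. Moreover:
\begin{enumerate}
\item[(a)] If $s_U\le0$, a safe input exists.
\item[(b)] If $s_U>0$, no input avoids $\mathcal B_{\bar v\eps}$.
\item[(c)] If $s_L\le0$, some input avoids $\mathcal B_{-2\bar v\eps}$.
\item[(d)] If $s_L>0$, no safe input exists.
\end{enumerate}
\end{theorem}
\begin{proof}
The cost $s_L$ is the minimum of $S$ over the product of the sets $\widehat{\mathcal T}_j$. This product contains all realizable schedules, so $s_L\le s^*$. Each of its points is within $\eps$ of a realizable schedule, and $S$ is $2$-Lipschitz in the maximum norm. Hence $s^*\le s_U$.

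The rest follows from Lemma~\ref{le:overlap}. For (b), an input avoiding $\mathcal B_{\bar v\eps}$ gives $s_L\le s^*\le-2\eps$. For (c), we have $s^*\le2\eps$.
\end{proof}

The proofs of Theorems~\ref{th:general} and~\ref{th:compact} construct the inputs in (a) and (c) from an optimal solution. The values of $K$ sum to at most $2N$. With Theorem~\ref{th:general} and $\eps\le1$, Problem~\ref{pr:milp} therefore has at most $|\mathcal D|+2N\log_2(1/\eps)+O(N)$ binary variables.

\section{Limits of MILP Solutions to Problem~\ref{pr:schedule}}\label{sec:limits}
In this section all vehicles are identical double integrators. The parameters $A,B,v^-,v^+$ are arbitrary but fixed rational numbers, and all constants may depend on them.

Every vehicle starts at position $0$ with speed $v_0=(v^-+v^+)/2$. We will use the following fact.

\smallskip
\noindent\textbf{(R)} \emph{Given $D$, if $\Theta$ is large enough, every state with position within $D$ of $v_0\Theta$ and speed in $V$ can be reached at time $\Theta$.}
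\smallskip

\noindent To see this, ramp to a speed $\theta$, hold it, and ramp to the target speed. As $\theta$ crosses $V$, the distance covered varies continuously from $v^-\Theta+O(1)$ to $v^+\Theta+O(1)$.

\subsection{Three-point constraints}
A \emph{motion} is a trajectory defined for all real times, with no prescribed initial state. Any trajectory extends to a motion by holding its speed. Given positions $y_1<y_2<y_3$ and times $\tau_1<\tau_2<\tau_3$, consider the conditions
\begin{align}
t(y_1)\le\tau_1+p,\ \ t(y_2)\ge\tau_2+r,\ \ t(y_3)\le\tau_3+q,\label{eq:ele}\\
t(y_1)\ge\tau_1+p,\ \ t(y_2)\le\tau_2+r,\ \ t(y_3)\ge\tau_3+q.\label{eq:lel}
\end{align}

\begin{lemma}\label{le:three}
There are a rational $\eta_0\in(0,1/2]$ and analytic functions $\phi^\pm,\chi^\pm$ near $0$ with the following properties. Each function has the form $\kappa z^2+O(|z|^3)$, where $\kappa$ is rational and has the sign of the superscript. Define the four relations
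\begin{align*}
\Le^\pm(p,q;r):&\quad r\le\tfrac12(p+q)+\phi^\pm(q-p),\\
\Ge^\pm(p,q;r):&\quad r\ge\tfrac12(p+q)-\chi^\pm(q-p).
\end{align*}
For each relation there are rational $y_1,y_2,y_3,\tau_1,\tau_2,\tau_3$ such that, for $|p|,|q|,|r|\le\eta_0$, the relation holds if and only if some motion satisfies \eqref{eq:ele} (for $\Le^\pm$) or \eqref{eq:lel} (for $\Ge^\pm$).

The motion can be chosen with equality at $y_1$ and $y_3$. For $\Le^+$, it can be chosen with equality at all three points.
\end{lemma}
\begin{proof}
Put $\sigma_1=\tau_1+p$, $\sigma_2=\tau_2+r$, $\sigma_3=\tau_3+q$, and $a=r-p$, $b=q-r$. Condition \eqref{eq:ele} reads
\[
x(\sigma_1)\ge y_1,\quad x(\sigma_2)\le y_2,\quad x(\sigma_3)\ge y_3 .
\]
In two settings we will show that, for small $p,q,r$, it can be met if and only if $H(a,b)\ge0$. Here $H$ is analytic and
\[
H=\gamma(b-a)+h_1a^2+h_3b^2+O(|a|^3+|b|^3),\quad\gamma>0 .
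\]
With $z=q-p$ and $e=r-(p+q)/2$, we have $a=z/2+e$ and $b=z/2-e$. By the implicit function theorem, $H\ge0$ is then equivalent to $e\le\phi(z)$, where $\phi$ is analytic with leading term $\kappa z^2$ and $\kappa=(h_1+h_3)/(8\gamma)$.

For rational speeds $w_1<w_3$, let
\[
w_2=\frac{2w_1w_3}{w_1+w_3},\qquad \mu=\frac{w_1+w_3}{w_3-w_1}.
\]
Full throttle from $w_1$ to $w_2$ takes time $\Delta_1=w_1/(A\mu)$, and from $w_2$ to $w_3$ it takes $\Delta_3=w_3/(A\mu)$.

\emph{The relation $\Le^+$.} Choose $v^-<w_1<w_3<v^+$. Let $(\tau_k,y_k)$ be the point at which a full-throttle motion has speed $w_k$. Since $x(t)-At^2/2$ is concave, \eqref{eq:ele} implies
\[
H:=\frac A2(\sigma_3-\sigma_1)+\frac{y_2-y_1}{\sigma_2-\sigma_1}-\frac{y_3-y_2}{\sigma_3-\sigma_2}\ge0 .
\]
Conversely, if $H\ge0$, the parabola through the three points $(\sigma_k,y_k)$ has acceleration at most $A$. For small $p,q,r$, its acceleration is positive and its speeds on $[\sigma_1,\sigma_3]$ lie in $V$. It therefore gives the required motion.

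Substitute $\sigma_2-\sigma_1=\Delta_1+a$ and $\sigma_3-\sigma_2=\Delta_3+b$, together with $y_2-y_1=\Delta_1(w_1+w_2)/2$ and $y_3-y_2=\Delta_3(w_2+w_3)/2$. Expanding gives $\gamma=A\mu$ and
\[
h_1=\frac{A^2\mu^2(w_1+w_2)}{2w_1^2},\qquad h_3=-\frac{A^2\mu^2(w_2+w_3)}{2w_3^2}.
\]
Hence $\kappa=3A/(8w_2)>0$.

\emph{The relation $\Le^-$.} Choose $w_1=v^-$ and $w_3=v^+$. Consider the motion that holds $v^-$, ramps to $v^+$, and holds $v^+$. Let $(\tau_2,y_2)$ be its point of speed $w_2$. Let $(\tau_1,y_1)$ and $(\tau_3,y_3)$ be its points one time unit before and after the ramp.

On $[\sigma_1,\sigma_3]$, a motion satisfying \eqref{eq:ele} lies on or above both lines
\[
l_1(t)=y_1+v^-(t-\sigma_1),\qquad l_3(t)=y_3-v^+(\sigma_3-t).
\]
Let $\pi$ be the parabola of acceleration $A$ tangent to both lines. For small $p,q,r$, the times of tangency lie in $(\sigma_1,\sigma_2)$ and $(\sigma_2,\sigma_3)$. The function $x-\pi$ is concave and nonnegative at these times, so $\pi(\sigma_2)\le x(\sigma_2)\le y_2$. Conversely, if $\pi(\sigma_2)\le y_2$, the motion that follows $l_1$, $\pi$, and $l_3$ satisfies \eqref{eq:ele}.

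The times of tangency are $\Delta_1+\Delta_3$ apart. Thus the increasing function
\[
y\mapsto\sqrt{2(y-l_1(\sigma_2))/A}+\sqrt{2(y-l_3(\sigma_2))/A}
\]
equals $\Delta_1+\Delta_3$ at $y=\pi(\sigma_2)$. Evaluating it at $y_2$, we find that $\pi(\sigma_2)\le y_2$ is equivalent to
\[
H:=\sqrt{\Delta_1^2-2\mu\Delta_1a}+\sqrt{\Delta_3^2+2\mu\Delta_3b}-\Delta_1-\Delta_3\ge0 .
\]
Here $\gamma=\mu$ and $h_k=-\mu^2/(2\Delta_k)$, so $\kappa=-A\mu^2/(8w_2)<0$.

\emph{The relations $\Ge^\pm$.} The map $x(t)\mapsto-x(-t)$ preserves speeds and exchanges $A$ and $B$. It turns \eqref{eq:ele} into \eqref{eq:lel}, with $(p,q,r)$ replaced by $(-q,-p,-r)$. Apply it to the two cases above.
\end{proof}

The lemma is invariant under translations of time and position. We always translate its data so that $\tau_1=\Theta_1$ and $y_1=v_0\Theta_1$, for a large rational $\Theta_1$. By (R), applied at time $\Theta_1-1$, the motions it provides can then be joined from the initial state.

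\subsection{The number of integer variables}
\begin{theorem}\label{th:integers}
There is $c>0$ such that for every $n$ there is an instance with $n$ vehicles and $N=2n$ operations with the following property. For every $\eps>0$, every $\eps$-model of $\mathcal T_1\times\dots\times\mathcal T_n$ has at least $\frac N4\log_2(c/\eps)$ integer variables.
\end{theorem}
\begin{proof}
Give every vehicle the areas $(y_1-1,y_1)$ and $(y_2,y_3)$, with the data of $\Le^+$. Shrink $\eta_0$ so that $\phi=\phi^+$ satisfies $\phi''\ge\kappa$ and $|\phi'|\le1/2$ on $[-2\eta_0,2\eta_0]$. Put $c=\min\{\kappa\eta_0^2/100,\ \eta_0/2\}$. We may assume $\eps<c$.

Write the passing times at $y_1,y_2,y_3$ as $\tau_1+p$, $\tau_2+r$, $\tau_3+q$. On the cube $|p|,|q|,|r|\le\eta_0$, the function
\[
\Phi=r-\tfrac12(p+q)-\phi(q-p)
\]
is $3$-Lipschitz in the maximum norm, and $\Phi\le0$ for realizable schedules. For each $z\in[0,\eta_0/2]$ there is a realizable schedule with $(p,q,r)=(0,z,z/2+\phi(z))$. At the midpoint of the schedules for $z$ and $z'$,
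\[
\Phi=\frac{\phi(z)+\phi(z')}2-\phi\Bigl(\frac{z+z'}2\Bigr)\ge\frac{\kappa(z-z')^2}{8}.
\]
Choose at least $\sqrt{c/\eps}$ values of $z$, spaced by $5\sqrt{\eps/\kappa}$. All their midpoints have $\Phi>3\eps$, so they are farther than $\eps$ from $\mathcal T_j$.

Choosing such a value for each vehicle gives at least $(c/\eps)^{n/2}$ joint schedules. All belong to the model, and no midpoint of two of them does. Extend each to a solution of the model. If two solutions had integer parts congruent modulo $2$, their midpoint would be a solution, as observed in \cite{LVZ}. Hence the number $d$ of integer variables satisfies $2^d\ge(c/\eps)^{n/2}$.
\end{proof}

Letting $\eps\to0$ shows that these schedules have no exact description by finitely many linear constraints and integer variables. The next results apply to arbitrary algorithms for Problem~\ref{pr:verify}, whether or not they describe the set of schedules.

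\subsection{Encoding constraints by vehicles}
\begin{definition}
Fix a rational $\eta\in(0,\eta_0/2]$. A \emph{timing system} is a finite list of constraints, each of which is an inequality $\xi\le\xi'$ or one of the relations $\Le^\pm,\Ge^\pm$. Each argument is a real variable or a rational constant in $[-\eta,\eta]$. The list contains $-\eta\le\xi$ and $\xi\le\eta$ for every variable $\xi$.

A \emph{$\sigma$-solution} is an assignment under which each constraint becomes true after its arguments are moved by at most $\sigma$.
\end{definition}

Equalities are expressed by two inequalities. By introducing copies, we always arrange that no variable appears twice in one constraint.

\begin{lemma}\label{le:realize}
There is $\sigma_0>0$ with the following property. From a timing system in which each variable occurs at most $k\geq 1$ times, one can construct in polynomial time an instance of Problem~\ref{pr:verify} and an order of the vehicles at each area, such that:
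\begin{enumerate}
\item[(i)] Each path has at most two areas, and they are disjoint. Their endpoints come from a finite set that depends only on the constants in the system.
\item[(ii)] Every safe input follows the given order.
\item[(iii)] If the system has a solution, then $s^*\le0$.
\item[(iv)] If $s^*\le\sigma$ and $0\le\sigma\le\sigma_0/k$, then the system has a $(2k+1)\sigma$-solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varrho=v^+/v^-$. Choose a large rational $\Theta_0$, and put
\begin{gather*}
\Theta_1=3\varrho\,\Theta_0,\qquad\Theta_2=3\varrho\,\Theta_1,\\
Y^\pm(t)=v_0\Theta_0+v^\pm(t-\Theta_0).
\end{gather*}
Let $x^+(t)$ and $x^-(t)$ be the trajectories from the initial state under full throttle and full braking. Let $Z=2\varrho v^+\Theta_2$. We first place intervals on the paths, and then declare certain intervals to be the same conflict area.

\emph{Arguments.} Each argument of each constraint receives its own vehicle, a nominal time $\tau$, and a role as a \emph{leader} or a \emph{follower}. In $\xi\le\xi'$, the argument $\xi$ is a leader, $\xi'$ is a follower, and both have $\tau=\Theta_1$. In a ternary relation, $p,r,q$ have nominal times $\tau_1,\tau_2,\tau_3$. In $\Le^\pm$, the argument $r$ is a leader and $p,q$ are followers. In $\Ge^\pm$ the roles are reversed. The vehicle has the following \emph{main} interval:
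\[
\begin{array}{l|cc}
&\text{leader}&\text{follower}\\\hline
\text{variable}&(Y^+(\Theta_0),Y^+(\tau))&(Y^+(\tau),Y^+(\Theta_2))\\
\text{constant }c&(-1,x^+(\tau+c))&(x^-(\tau+c),Z)
\end{array}
\]
A variable leader also has the interval $(Y^+(\Theta_2)-1,Y^+(\Theta_2))$. A variable follower also has the interval $(Y^+(\Theta_0),Y^+(\Theta_0)+1)$. We call the vehicles of variable arguments \emph{fast}.

\emph{Variables.} Let $F_1,\dots,F_l$ be the fast vehicles of one variable. Add \emph{slow} vehicles $W_1,\dots,W_l$, each with the intervals $(-1,Y^-(\Theta_0))$ and $(Y^-(\Theta_2),Z)$. For each $e$, identify the first interval of $W_e$ with the earlier interval of $F_e$. Identify the later interval of $F_e$ with the second interval of $W_{e+1}$, with indices modulo $l$.

\emph{Constraints.} For an inequality, identify the main intervals of its two arguments. For a ternary relation, add a vehicle $G$ with two intervals.
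\begin{itemize}
\item For $\Le^\pm$, identify $(y_1-1,y_1)$ with the main interval of $p$, and $(y_2,y_3)$ with those of $r$ and $q$.
\item For $\Ge^\pm$, identify $(y_1,y_2)$ with the main intervals of $p$ and $r$, and $(y_3,y_3+1)$ with that of $q$.
\end{itemize}
This completes the instance, and (i) holds for large $\Theta_0$.

\emph{The order.} Each area is used by at most one vehicle of each of the following five kinds, and we order its users accordingly:
\begin{enumerate}
\item a vehicle whose interval begins at $-1$;
\item a fast vehicle whose interval begins at $Y^+(\Theta_0)$;
\item a vehicle $G$;
\item a fast vehicle whose interval ends at $Y^+(\Theta_2)$;
\item a vehicle whose interval ends at $Z$.
\end{enumerate}
If $j$ precedes $j'$ at area $i$, then $\beta_{ij'}>\varrho\max(\alpha_{ij},0)$. This is clear if $j$ is of the first kind or $j'$ is of the fifth. If $j$ is of the second kind, then $\alpha_{ij}=v_0\Theta_0$ and $\beta_{ij'}\ge v_0\Theta_1$. If $j$ is of the third, then $\alpha_{ij}\le2v_0\Theta_1$ and $\beta_{ij'}\ge v_0\Theta_2$. Under every input, therefore,
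\[
P_{ij'}-T_{ij}\ge\frac{\beta_{ij'}}{v^+}-\frac{\max(\alpha_{ij},0)}{v^-}>\sigma_0
\]
for a constant $\sigma_0\in(0,\eta/9]$ independent of the system. An input with overlap at most $\sigma\le\sigma_0$ must then satisfy
\begin{equation}\label{eq:order}
P_{ij}\le T_{ij'}+\sigma\quad\text{whenever $j$ precedes $j'$ at area $i$.}
\end{equation}
This proves (ii).

\emph{Proof of (iii).} Take a solution. By (R), the fast and slow vehicles of a variable with value $\xi$ can follow $Y^+(t-\xi)$ and $Y^-(t-\xi)$ from time $\Theta_0-1$ on. Constant leaders use full throttle, and constant followers use full braking. Then the leader of an argument with value $\xi$ leaves its main interval at time $\tau+\xi$, and the follower enters its main interval at time $\tau+\xi$. Each $G$ follows the motion given by Lemma~\ref{le:three}. At every area, each user leaves no later than the next one enters, so the input is safe.

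\emph{Proof of (iv).} Take an input with overlap at most $\sigma$. For $\tau\in[\Theta_0,\Theta_2]$, define the delay of a fast vehicle as $t(Y^+(\tau))-\tau$, and that of a slow vehicle as $t(Y^-(\tau))-\tau$. By the speed limits, the former is nondecreasing in $\tau$ and the latter is nonincreasing.

Go around the cycle of a variable: along $W_1$ from $\Theta_2$ back to $\Theta_0$, along $F_1$ from $\Theta_0$ to $\Theta_2$, along $W_2$ back to $\Theta_0$, and so on. By \eqref{eq:order}, the delay decreases only at the $2l\le2k$ changes of vehicle, and by at most $\sigma$ each time. Any two delays on the cycle thus differ by at most $2k\sigma$. Assign one of them to the variable.

A leader with value $\xi$ now leaves its main interval no earlier than $\tau+\xi-2k\sigma$. A follower enters no later than $\tau+\xi+2k\sigma$. Both statements also hold for constants, by the definition of $x^\pm$. By \eqref{eq:order}, each inequality holds, and each $G$ satisfies \eqref{eq:ele} or \eqref{eq:lel}, after the arguments are moved by $(2k+1)\sigma$. The range inequalities show that the moved arguments have absolute value at most $\eta+(6k+3)\sigma\le\eta_0$. Lemma~\ref{le:three} then gives the ternary relations.
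\end{proof}

The next lemma builds arithmetic from timing systems. Exact results are always allowed, and every allowed result is nearly exact.

\begin{lemma}\label{le:arith}
There are positive rationals $\eta,\eta',C$ with $C\eta\le1/2$, and fixed timing systems $\Add(p,q;\zeta)$ and $\Sq(p;\zeta)$ with auxiliary variables, such that:
\begin{enumerate}
\item[(i)] $\Add(p,q;p+q)$ is solvable for $|p|,|q|\le\eta'$, and $\Sq(p;p^2)$ is solvable for $0\le p\le\eta'$.
\item[(ii)] $\Add(p,q;\zeta)$ implies $|\zeta-p-q|\le C(p^2+q^2)$, and $\Sq(p;\zeta)$ implies $|\zeta-p^2|\le C|p|^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The estimates below hold for all sufficiently small $\eta$, with constants independent of $\eta$. The auxiliary values used for (i) are $O(|p|+|q|)$, so they lie in $[-\eta,\eta]$ once $\eta'$ is small enough.

\emph{Addition.} Let $\Mid(p,q;r)$ consist of $\Le^+(p,q;r)$ and $\Ge^+(p,q;r)$. Since $\phi^+,\chi^+\ge0$ near $0$, it allows $r=(p+q)/2$. It implies $r=(p+q)/2+O(p^2+q^2)$. Let $\Add(p,q;\zeta)$ consist of $\Mid(p,q;r)$ and $\Mid(\zeta,0;r)$. It allows $\zeta=p+q$ and implies
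\[
\zeta-p-q=O(p^2+q^2+\zeta^2).
\]
For small $\eta$, each of $|p|,|q|,|\zeta|$ is then at most a constant times the sum of the other two. Any one of the three squares can therefore be dropped from the error. This proves the claims on $\Add$, and it gives subtraction as well.

Let $\gamma=m_1/m_2$ be a fixed positive rational. Expressing $m_2\zeta=m_1p$ by repeated addition gives a system that allows $\zeta=\gamma p$ and implies $\zeta=\gamma p+O(p^2)$. We write $\simeq$ for linear equations imposed in these ways.

\emph{One-sided squares.} Eliminating $r$ from $\Le^+(p,0;r)$ and $\Ge^+(p,\zeta;r)$ gives
\[
\zeta\le2\phi^+(-p)+2\chi^+(\zeta-p).
\]
Eliminating $r$ from $\Ge^-(p,0;r)$ and $\Le^-(p,\zeta;r)$ gives
\[
\zeta\ge-2\chi^-(-p)-2\phi^-(\zeta-p).
\]
By the implicit function theorem, these read $\zeta\le\psi^+(p)$ and $\zeta\ge\psi^-(p)$. Here $\psi^\pm(p)=c^\pm p^2+O(|p|^3)$ are analytic, and $c^+,c^-$ are both positive and rational.

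\emph{Squares.} The cubic coefficient of $\psi^\pm(p\pm Dp^2)$ is $\pm2c^\pm D$ plus a constant independent of $D$. Fix $D>0$ so large that, for small $p\ge0$,
\begin{equation}\label{eq:slack}
\psi^+(p+Dp^2)\ge c^+p^2,\qquad\psi^-(p-Dp^2)\le c^-p^2 .
\end{equation}
Fix an integer $J>0$ with $c^+J^2>D$. Let $\Sq(p;\zeta)$ be the system
\begin{gather*}
p'\simeq Jp,\qquad 0\le e\le\psi^+(p'),\qquad p^\pm\simeq p\pm e,\\
\zeta^\pm\simeq c^\pm\zeta,\qquad\zeta^+\le\psi^+(p^+),\qquad\zeta^-\ge\psi^-(p^-).
\end{gather*}
For $\zeta=p^2$ with small $p\ge0$, take $e=Dp^2$ and let the linear equations hold exactly. By \eqref{eq:slack}, this is a solution.

In any solution, $e=O(p^2)$, so $p^\pm=p+O(p^2)$ and $\psi^\pm(p^\pm)=c^\pm p^2+O(|p|^3)$. Also $\zeta^\pm=c^\pm\zeta+O(\zeta^2)$, so $\zeta^\pm$ have the same sign and order of magnitude as $\zeta$. The last two constraints first give $0\le\zeta=O(p^2)$, and then $\zeta=p^2+O(|p|^3)$.
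\end{proof}

We write $p\oplus q$ and $\sq(p)$ for the output variable of a fresh copy of $\Add$ and $\Sq$.

\subsection{Exact verification}
We use two published results. The problem ETR-INV asks whether a list of equations of the forms $x=1$, $x+y=z$, and $xy=1$ in $d$ variables has a solution in $[1/2,2]^d$. It is $\ER$-complete \cite{AAM}.

The second result is a special case of \cite[Theorem~1]{JPT}. Let an integer polynomial in $d\ge2$ variables have degree at most $4$ and coefficients of absolute value at most $\tilde H$, where $\tilde H\ge6d$. Then its minimum on $[1/2,2]^d$ is zero or has absolute value at least
\begin{equation}\label{eq:JPT}
\bigl(2^{4-d/2}\tilde H4^d\bigr)^{-d\,8^d}.
\end{equation}

\begin{theorem}\label{th:ER}
For double integrators with rational data, Problem~\ref{pr:verify} is $\ER$-complete. For any fixed rational $A,B>0$ and $0<v^-<v^+$, it remains $\ER$-hard under all of the following restrictions together:
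\begin{itemize}
\item The vehicles are identical and have the same initial position and speed on their paths.
\item Each path has at most two areas. They are disjoint, and their endpoints come from a fixed finite set.
\item An order at each area is given, and every safe input follows it.
\end{itemize}
\end{theorem}
\begin{proof}
For a double integrator, $E$ and $X$ are piecewise polynomials of degree at most two. Lemmas~\ref{le:overlap} and~\ref{le:ramp} thus express Problem~\ref{pr:verify} by an existential formula of polynomial size. This proves membership in $\ER$.

For hardness, take an ETR-INV instance with $Q$ variables and equations in total. Let $\Psi$ be the sum of the squared residuals of its equations. By \eqref{eq:JPT}, there is an absolute constant $c_0$ such that, if the instance has no solution, then
\begin{equation}\label{eq:gap}
\Psi\ge2^{-2^{c_0Q}}\quad\text{on }[1/2,2]^d.
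\end{equation}

Fix a small positive rational constant $\delta_0\le\min\{\eta,\eta'/4,1/4\}$. Let $R=c_1Q$ for a large integer constant $c_1$. Introduce $\delta_{l+1}=\sq(\delta_l)$ for $0\le l<R$, and put $\delta=\delta_R$. For each variable $x$, introduce a variable $\xi_x$ with
\[
0\le\xi_x,\qquad\delta\le\xi_x\oplus\xi_x,\qquad\xi_x\le\delta\oplus\delta .
\]
Replace $x=1$ by $\xi_x=\delta$, and $x+y=z$ by $\xi_x\oplus\xi_y=\xi_z$. Replace $xy=1$ by
\[
\sq(\xi_x\oplus\xi_y)=\sq(\xi_x)\oplus\sq(\xi_y)\oplus\sq(\delta)\oplus\sq(\delta).
\]
This is a timing system of size $O(Q)$ whose constants are $0$, $\pm\eta$, and $\delta_0$.

Suppose the ETR-INV instance has a solution. Put $\delta_l=\delta_0^{2^l}$ and $\xi_x=\delta x$, and perform all operations exactly. By Lemma~\ref{le:arith}(i), this solves the timing system.

Conversely, take a solution of the timing system. Lemma~\ref{le:arith}(ii) gives $\delta_l^2/2\le\delta_{l+1}\le2\delta_l^2$, so $0<\delta\le2^{-2^R}$. It also gives
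\[
\delta/2-O(\delta^2)\le\xi_x\le2\delta+O(\delta^2).
\]
Each addition constraint yields $\xi_x+\xi_y=\xi_z+O(\delta^2)$. Each inversion constraint yields
\[
(\xi_x+\xi_y)^2=\xi_x^2+\xi_y^2+2\delta^2+O(\delta^3).
\]
Thus the numbers $x=\xi_x/\delta$ lie within $O(\delta)$ of $[1/2,2]$ and satisfy every equation within $O(\delta)$. At the nearest point of the cube, $\Psi=O(Q\delta^2)$. For large $c_1$ this violates \eqref{eq:gap}, so the ETR-INV instance has a solution.

Lemma~\ref{le:realize} with $\sigma=0$ converts the timing system into an equivalent instance of Problem~\ref{pr:verify} with the stated restrictions.
\end{proof}

Feasibility of a rational MILP problem is in NP. Unless $\mathrm{NP}=\ER$, therefore, no polynomial-time procedure converts Problem~\ref{pr:verify} into an equivalent MILP problem. Two areas per path is the first case in which this phenomenon can be expected. With one area per path and a known order, a single forward pass through the vehicles decides safety \cite{CD12}.

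\subsection{Verification within a constant error}
Once the order is known, the two MILP problems of \cite{AD} become linear programs. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, no linear programs built in polynomial time can replace them and reach arbitrarily small error.

\begin{theorem}\label{th:gap}
There is a constant $\eps_0>0$ such that it is NP-hard to distinguish $s^*\le0$ from $s^*>\eps_0$, under the restrictions of Theorem~\ref{th:ER}.
\end{theorem}
\begin{proof}
We reduce from 3-SAT with at most four occurrences of each variable, which is NP-complete \cite{Tovey}. Fix a small positive rational constant $\delta$. For each Boolean variable, introduce variables $\xi,\bar\xi$ for its two literals and the block
\[
\xi,\bar\xi\ge0,\quad\xi\oplus\bar\xi=\delta,\quad\sq(\xi)\oplus\sq(\bar\xi)=\sq(\delta).
\]
For each clause, with literal variables $\xi_1,\xi_2,\xi_3$, introduce the block
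\[
\xi_1,\xi_2,\xi_3\ge0,\qquad\delta\le\xi_1\oplus\xi_2\oplus\xi_3 .
\]
Each block includes the range constraints of its variables. Every variable of this timing system occurs at most $k$ times, for a constant $k$. A satisfying truth assignment gives a solution, with value $\delta$ for true literals and $0$ for false ones. In that case the instance of Lemma~\ref{le:realize} has $s^*\le0$.

In any solution of a variable block, $\xi+\bar\xi=\delta+O(\delta^2)$ and $\xi^2+\bar\xi^2=\delta^2+O(\delta^3)$. Hence $\xi\bar\xi=O(\delta^3)$, and $\min(\xi,\bar\xi)<\delta/4$ for small $\delta$. In any solution of a clause block, $\max(\xi_1,\xi_2,\xi_3)>\delta/4$.

Each block is a fixed finite system of closed conditions on a compact set. These two strict inequalities therefore persist for $\sigma$-solutions, for some constant $\sigma>0$. Put $\eps_0=\min\{\sigma_0/k,\ \sigma/(2k+1)\}$. If $s^*\le\eps_0$, Lemma~\ref{le:realize}(iv) gives a $\sigma$-solution. The literals with value above $\delta/4$ are then consistent and meet every clause, so the formula is satisfiable.
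\end{proof}

\section{Control Design}\label{sec:control}
We return to the dynamics of Assumption~\ref{as:f}. As in \cite{CD12,AD}, the supervisor runs with a time step $\tau$ and keeps a safe input in reserve. Algorithm~\ref{al:sup} stores the entire signal $\mathbf u_{\rm safe}(\cdot)$. It therefore never needs Problem~\ref{pr:milp} to certify a state reached during an override. If no pair of operations remains at the predicted state, we set $s_U=-\infty$.

\begin{algorithm}[H]
\caption{Supervisor at one time step}\label{al:sup}
\begin{algorithmic}[1]
\State predict the motion on $[0,\tau]$ under the drivers' input $\mathbf u_d$
\State solve Problem~\ref{pr:milp} at the predicted final state
\If{the predicted motion avoids $\mathcal B$ and $s_U\le0$}
\State $\mathbf u_{\rm safe}\gets$ the input of Theorem~\ref{th:bounds}(a)
\State apply $\mathbf u_d$ on $[0,\tau)$
\Else
\State apply $\mathbf u_{\rm safe}$ on $[0,\tau)$
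\State $\mathbf u_{\rm safe}(\cdot)\gets\mathbf u_{\rm safe}(\tau+\cdot)$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:sup}
Suppose that a safe input is stored at the initial state, as is possible when $s_U\le0$ there. Then Algorithm~\ref{al:sup} returns an input at every step, and the system never enters $\mathcal B$. It overrides the drivers only if every input that equals $\mathbf u_d$ during the current step enters $\mathcal B_{\bar v\eps}$.
\end{theorem}
\begin{proof}
We show by induction that the stored signal is safe from the state at the start of each step. In the first branch, the step avoids $\mathcal B$, and the new signal is safe from the next state by Theorem~\ref{th:bounds}(a). In the second branch, the step follows a safe signal, and the remainder of that signal is safe. This proves the first two claims.

An override occurs only if the predicted motion enters $\mathcal B\subseteq\mathcal B_{\bar v\eps}$, or if $s_U>0$ at its final state. In the latter case, Theorem~\ref{th:bounds}(b) applies.
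\end{proof}

\section{Conclusions}\label{sec:conclusions}
We showed that safety at an intersection with several conflict areas can be verified within any error $\eps$ by one MILP problem. The resulting supervisor is safe and non-blocking, and its conservatism vanishes with $\eps$. The price is $\Theta(N\log(1/\eps))$ additional binary variables, and no formulation of the feasible schedules can use fewer in general. The exact problem is $\ER$-complete for double integrators, already with two areas per path and a known order.

Some questions remain. The factors $1/4$ and $2$ in our lower and upper bounds on the number of binary variables do not match. The hard instances use the abstract intersection model, and we have not shown that they can be drawn as planar road layouts. Rear-end collisions and uncertainty are outside our model. Finally, we have not run numerical experiments, so we make no claim about running times in practice.

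\end{document}
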